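\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}\newcommand{\RR}{\mathbb R}
\newcommand{\A}{\mathsf A}\newcommand{\R}{\mathsf R}\newcommand{\T}{\mathsf T}
\newcommand{\fg}{\mathfrak g}\newcommand{\fu}{\mathfrak u}
\newcommand{\fs}{\mathfrak s}\newcommand{\fz}{\mathfrak z}
\newcommand{\fk}{\mathfrak k}\newcommand{\fq}{\mathfrak q}
\newcommand{\fp}{\mathfrak p}\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}\newcommand{\fh}{\mathfrak h}
\newcommand{\fr}{\mathfrak r}\newcommand{\fb}{\mathfrak b}
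\newcommand{\Gr}{\operatorname{Gr}}\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Sym}{\operatorname{Sym}}\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}\newcommand{\ab}{\mathrm{ab}}
\newcommand{\dd}{\mathrm d}

\title{Gauss-Manin connection in disguise:\\
which generalized period domains are algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the generalized period domains of mixed Hodge structures whose quotient by an integral group is biholomorphic to an algebraic variety. The group must be arithmetic, and the domain must also belong to a Hodge structure of mixed Shimura type. These conditions are sufficient, and they make the connection and all modular vector fields algebraic. This gives the exact range of the period isomorphism proved by Cao for the Jacobi group. For perfect groups the criterion is unchanged if an analytic subset may be deleted; an example shows that perfectness is needed. We also classify the algebraic quotients of the mixed period domains themselves. For limiting periods at nodes, the criterion is a parity condition on Hodge numbers.
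\end{abstract}

\section{Introduction}

\subsection{The algebraization problem}

Cao \cite{Cao} studies an affine variety \(\T^\times\) whose points are elliptic curves with a second point, a de Rham frame and a tangent tensor. By his Theorem~1.1, periods identify \(\T^\times\) with an arithmetic quotient of an open subset of the complex Jacobi group. By his Theorem~1.3, the Gauss-Manin connection and the six modular vector fields are algebraic on this quotient. Earlier results of this kind concern elliptic curves \cite{Mov}, principally polarized abelian varieties \cite{Fon} and pointed abelian varieties \cite{CMVL}. Movasati \cite{Mov} posed the problem of algebraizing such quotients for arbitrary pure Hodge types.

We determine all mixed Hodge types for which an algebraic model exists. Throughout, a complex manifold is called \emph{algebraic} if it is biholomorphic to a separated algebraic variety. No compatibility with periods, group actions or growth conditions is required. A \emph{Zariski open} subset of a complex manifold is the complement of a nowhere dense closed analytic subset.

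Existence in our theorems follows from the theory of mixed Shimura varieties \cite{Pink,Wil} and their standard principal bundles \cite{Milne}. The new part is the converse. For ordinary pure period domains, Griffiths, Robles and Toledo \cite{GRT} proved that nonclassical quotients are not algebraic; see also \cite{LS}. For unipotent groups, Rogov \cite{R1} treated higher Albanese manifolds that are \emph{definably} algebraic. He then proved that nilpotent fundamental groups of aspherical varieties have class at most two, up to finite index \cite{R2}. Lemma~\ref{lem:types} is a variant of that result. The fundamental group alone gives no such bound \cite{PR}. Section~\ref{sec:deleted} uses tools from Campana's theory of special varieties; compare \cite{CDHP}.

\subsection{Generalized period domains}

Let \(G\) be a connected linear algebraic group over \(\Q\), with unipotent radical \(U\). Assume that \(S=G/U\) is semisimple and has no \(\Q\)-simple factor that is compact over \(\RR\). The Lie algebras are \(\fg,\fu,\fs\), and \(\fz\) is the center of \(\fg\).

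\begin{definition}
A \emph{period datum} on \(G\) is a rational mixed Hodge structure \((W,F)\) on \(\fg\) such that the bracket is a morphism, \(W_0=\fg\), \(W_{-1}=\fu\), and each \(\Gr^W_k\fg\) has an \(S\)-invariant polarization. It is of \emph{Shimura type} if its Hodge types are among
\begin{equation}\label{eq:types}
(-1,1),\ (0,0),\ (1,-1),\qquad (-1,0),\ (0,-1),\qquad (-1,-1).
\end{equation}
\end{definition}

The connected algebraic monodromy group of any admissible integral variation of mixed Hodge structure carries a period datum \cite{Andre}. Let \(P\subset G(\C)\) be the connected group with Lie algebra \(F^0\fg\). It is the group of changes of frame. Its image \(P_S\) in \(S(\C)\) is parabolic. Put
\[
\Pi_S=S(\RR)^+P_S,\qquad
\Pi=\{g\in G(\C):gU(\C)\in\Pi_S\},\qquad D=\Pi/P.
\]
The open set \(\Pi\) is the \emph{generalized period domain}, and \(D\) is the ordinary mixed period domain.

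Let \(\Gamma\subset G(\Q)\cap G(\RR)^+\) be a subgroup of an arithmetic group such that \(\Gamma\cap U\) is a lattice in \(U(\RR)\). Its image in \(S\) may have infinite index in an arithmetic group. Set
\[
X=\Gamma\backslash\Pi,\qquad Y=\Gamma\backslash D .
\]
The flat connection \(\A=g^{-1}\dd g\) descends to \(X\). For \(\xi\in\fg_\C\), the \emph{modular vector field} \(\R_\xi\) is defined by \(\A(\R_\xi)=\xi\).

For the Jacobi group, Cao's domain is a right translate of \(\Pi\) with one \(\Gamma\)-stable divisor removed, namely the locus where the two marked points coincide. His connection matrix is the transpose of \(\A\), up to a constant conjugation.

\subsection{The classification}

Let \(K\subset S(\RR)^+\) be the maximal compact subgroup with \(\fk_\C=\bigoplus_{p\text{ even}}\fs^{p,-p}\). We consider three conditions.
\begin{enumerate}
\item[(A1)] The subspace \(\fq=\fk_\C+F^0\fs\) is a subalgebra. In this case \(\fs\) has a second Hodge structure, with \((0,0)\) part \(\fk_\C\) and \(F^0=\fq\). We call it the \emph{Hermitian} Hodge structure.
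\item[(A2)] \([\fu,\fu]\subset\fz\).
\item[(A3)] The \(S\)-module \(V=\fu/\fz\) has a Hodge structure of type \(\{(-1,0),(0,-1)\}\), with an \(S\)-invariant polarization, for which the action \(\fs\otimes V\to V\) and the bracket \(\bigwedge^2V\to\fz\) are morphisms. Here \(\fs\) has the Hermitian Hodge structure and \(\fz\) is given type \((-1,-1)\).
\end{enumerate}
The Hodge structure in (A3) need not be related to the given one on \(\fu\).

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] \(X\) is algebraic.
\item[\textup{(b)}] \(\Gamma\) is arithmetic and \textup{(A1)--(A3)} hold.
\item[\textup{(c)}] \(\Gamma\) is arithmetic and \(\Pi\) is the domain of a period datum of Shimura type on \(G\).
\end{enumerate}
When they hold, \(X\) has a quasi-projective structure for which \(\A\) is algebraic. The fields \(\R_\xi\) are then regular, trivialize the tangent bundle, and form a Lie algebra isomorphic to \(\fg_\C\).
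\end{theorem}

The \(\mathsf t\)-map of \cite{Cao}, along which modular vector fields become partial derivatives, has a counterpart in all these cases; see \eqref{eq:tmap}. The quotient without frames has a similar classification.

\begin{theorem}\label{thm:Y}
Suppose that \(\Gamma\) is torsion free. Then \(Y\) is algebraic if and only if \(\Gamma\) is arithmetic and \(G\) has a period datum \((W',F')\) of Shimura type with \(F^0\fg\subset F'^0\fg\). In that case \(Y\) has a quasi-projective structure.
\end{theorem}

\subsection{Deleted divisors and limiting periods}

Since \(\T^\times\) is the complement of a divisor in \(X\), one may hope for more algebraic models after deleting analytic subsets. For perfect groups, such as the Jacobi group, there are no new cases.

\begin{theorem}\label{thm:deleted}
\begin{enumerate}
\item If \(G\) is perfect and some Zariski open subset of \(X\) is algebraic, then the conditions of Theorem~\ref{thm:main} hold.
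\item There is a period datum on a unipotent group of dimension five for which \(X\) is not algebraic, but the complement of a divisor in \(X\) is quasi-projective.
\end{enumerate}
\end{theorem}

For groups that are not perfect, we do not classify the spaces \(X\) with an algebraic Zariski open subset. Proposition~\ref{prop:classical} gives necessary conditions.

We now translate the criterion into Hodge numbers. For a polarized Hodge structure of weight \(k\), let \(I=\{p:h^{p,k-p}\ne0\}\). We call it
\begin{itemize}
\item \emph{definite} if all elements of \(I\) have the same parity;
\item of \emph{abelian parity} if \(k\) is odd and all \(p\in I\) with \(p>k/2\) have the same parity;
\item of \emph{K3 parity} if \(k\) is even, it is not definite, its two extreme Hodge numbers are \(1\), and all other elements of \(I\) have parity opposite to that of the extreme ones.
\end{itemize}
In both corollaries \(\Gamma\) is arithmetic.

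\begin{corollary}\label{cor:full}
Let \(H\) be a graded-polarized integral mixed Hodge structure whose graded pieces are not all definite. Let \(G\) be the identity component of the Zariski closure of the group of automorphisms of \(H_\Z\) preserving \(W\) and the polarizations. Then \(X\) is algebraic exactly in the following two cases.
\begin{enumerate}
\item \(H\) is pure and of K3 parity.
\item Exactly one graded piece is not definite, it has abelian parity, and at most one nonzero graded piece lies on each side of it.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:limits}
\begin{enumerate}
\item Let \(H\ne0\) be a polarized Hodge structure of weight \(-1\), let \(r\ge1\), and let \(G=\Sp(H)\ltimes U\), where \(\fu=H^r\oplus\Sym^2(\Q^r)(1)\) is the Heisenberg algebra. Then \(X\) has an algebraic Zariski open subset if and only if \(H\) has abelian parity. In that case \(X\) itself is algebraic.
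\item Let \(H\) be the first homology of an elliptic curve and \(G=\SL_2\ltimes U\). If \(\fu\) is the free nilpotent Lie algebra of class \(n\ge3\) on \(H\), or if \(\fu=\Sym^nH\) with \(n\ge2\), then no Zariski open subset of \(X\) is algebraic.
\end{enumerate}
\end{corollary}

The groups in (1) govern limiting periods of odd dimensional varieties acquiring nodes. There \(r\) is the rank of the vanishing cycles, and \(H\) is a twist of the middle graded piece of the limit. For Calabi-Yau threefolds this piece has Hodge numbers \((1,h,h,1)\), so an algebraic model exists exactly when \(h=0\). In (2), the free nilpotent algebras of class one and two give Cao's spaces \(\T_0\) and \(\T^\times\). Thus \(\T^\times\) is the last member of this tower with an algebraic model.

\subsection{Organization}

Section~\ref{sec:existence} constructs the algebraic structures. Section~\ref{sec:convex} derives (A1) from pseudoconvexity. Section~\ref{sec:fibers} applies Hodge theory to the fibers over a locally symmetric variety and proves Theorems~\ref{thm:main} and~\ref{thm:Y}. Section~\ref{sec:deleted} proves Theorem~\ref{thm:deleted}, and Section~\ref{sec:numbers} proves the corollaries.

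\section{Period data of Shimura type}\label{sec:existence}

We fix some normalizations and prove the existence statements.

\subsection{Normalizations}

Fix a Levi subgroup \(S\subset G\) over \(\Q\). Conjugating \(F\) by \(g\in S(\RR)^+U(\C)\) replaces \(P\) by \(gPg^{-1}\) and \(\Pi\) by \(\Pi g^{-1}\). This affects neither \(X\) and \(Y\) nor the conditions in our theorems. The Deligne splitting is a bigrading of the Lie algebra \(\fg_\C\), and some Levi subalgebra is bigraded \cite{Mostow}. Since Levi subalgebras are conjugate under \(U(\C)\), we may assume
\begin{equation}\label{eq:split}
P=(P\cap U)\rtimes P_S .
\end{equation}
This property survives conjugation by \(S(\RR)^+\).

Suppose that (A1) holds. Then \(\fq\) is parabolic. Its orthogonal for the Killing form is \(\fp^+=\bigoplus_{p>0\text{ odd}}\fs^{p,-p}\), which is therefore its nilradical. Hence \([\fp^+,\fp^+]\subset\fp^+\cap\fk_\C=0\). The decomposition \(\fp^+\oplus\fk_\C\oplus\overline{\fp^+}\) is the Hermitian Hodge structure. We write \(\mu\in\fk_\C\) for the element acting by \(1,0,-1\) on its three summands.

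Let \(Q\subset S(\C)\) be the parabolic subgroup with Lie algebra \(\fq\). The \(K\)-orbit of the base point in \(Q/P_S\) is open and compact, so \(Q=KP_S\). Consequently
\begin{equation}\label{eq:herm}
\Pi_S=S(\RR)^+Q,\qquad \mathbb D:=\Pi_S/Q=S(\RR)^+/K,
\end{equation}
and \(\mathbb D\) is a Hermitian symmetric domain.

\subsection{The algebraic structure}

We use the following facts about connected mixed Shimura data in the sense of \cite[Definition~2.1]{Pink}. Their neat arithmetic quotients are smooth and quasi-projective, and morphisms of data and rational translations induce algebraic maps \cite[Chapter~9]{Pink}. Rational representations give admissible variations of mixed Hodge structure \cite{Wil}. The passage from congruence subgroups to arithmetic subgroups is by the Riemann existence theorem.

\begin{proposition}\label{prop:existence}
Let the period datum be of Shimura type and let \(\Gamma\) be arithmetic. Then \(X\) has a quasi-projective structure for which \(\A\) and the action of \(P\) are algebraic. If \(\Gamma\) is torsion free, then \(X/P_1\) is quasi-projective for every algebraic subgroup \(P_1\subset P\).
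\end{proposition}

\begin{proof}
Let \(L\) be the Mumford-Tate group of \(\fg\oplus\Q(1)\). It acts on \(G\); put \(\widetilde G=G\rtimes L\). A derivation of \(\fg_\C\) is the sum of an inner derivation and one that kills a given bigraded Levi subalgebra. The latter is determined by its restriction to \(\fu_\C\), where both Hodge degrees lie in \(\{-1,0\}\). Thus both Hodge degrees of \(\operatorname{Lie}L\) lie in \(\{-1,0,1\}\). Its weights are nonpositive, so \(\operatorname{Lie}\widetilde G\) has only the types \eqref{eq:types}.

The remaining axioms in \cite[Definition~2.1]{Pink} follow from graded polarizability and the assumption on \(S\). Hence \(\widetilde G\to L\) is a morphism of connected mixed Shimura data, and its fiber over the base point is \(D\).

Choose a neat arithmetic subgroup \(\Gamma'\rtimes\Gamma_L\) of \(\widetilde G\), normalized by \(\Gamma\), with \(\Gamma'\) of finite index in \(\Gamma\). Then \(Y'=\Gamma'\backslash D\) is a fiber of a morphism of mixed Shimura varieties. It is therefore quasi-projective, and \(\Gamma/\Gamma'\) acts algebraically on it.

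The flat principal bundle \(\Gamma'\backslash(D\times G(\C))\) over \(Y'\) has a unique algebraic structure with regular singular connection \cite{De70}. Its connection form is \(g^{-1}\dd g\). The manifold \(X'=\Gamma'\backslash\Pi\) is the subset \(\{(x,g):x=gP\}\). In a faithful representation of \(\widetilde G\), this condition says that \(g\) carries the Hodge filtration at the base point to the one at \(x\). The Hodge filtration is algebraic by admissibility. So \(X'\) is a closed subvariety and an algebraic principal \(P\)-bundle over \(Y'\). Now take the quotient by the finite group \(\Gamma/\Gamma'\), which acts freely and algebraically.

If \(\Gamma\) is torsion free, then \(X/P_1\) is the bundle over \(Y\) associated with \(P/P_1\). It is quasi-projective because \(P/P_1\) embeds equivariantly in a projective space.
\end{proof}

For a datum of Shimura type, let \(\fg^-\) be the sum of the Deligne summands \(I^{-1,q}\). It is an abelian subalgebra complementary to \(F^0\fg\). By Harish-Chandra's embedding theorem, \(z\mapsto\exp(z)P\) identifies \(\mathcal D=\{z\in\fg^-:\exp z\in\Pi\}\) with \(D\). The map \(\mathsf t:\mathcal D\to X\), \(\mathsf t(z)=\Gamma\exp z\), satisfies \(\mathsf t^*\A=\dd z\). Thus
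\begin{equation}\label{eq:tmap}
\dd\mathsf t(\partial_\xi)=\R_\xi\circ\mathsf t\qquad(\xi\in\fg^-).
\end{equation}

\section{Pseudoconvexity}\label{sec:convex}

We show that an algebraic model forces \(\Pi\) to be Stein, and deduce (A1). A related use of Hartogs extension for coverings of Moishezon spaces appears in \cite{CHa}. Pseudoconvex flag domains were classified by Huckleberry \cite{Huck}; Lemma~\ref{lem:classical} proves the form that we need.

We use two results on several complex variables.
\begin{itemize}
\item An open subset of a Stein manifold is Stein if it contains every embedded polydisk whose Hartogs figure it contains \cite{DG}.
\item If \(\Omega\subset\C^n\) is a domain and \(\Sigma\subset\Omega\) is closed and pluripolar, the envelope of holomorphy of \(\Omega\setminus\Sigma\) is \(\widehat\Omega\setminus\widehat\Sigma\). Here \(\widehat\Omega\) is the envelope of \(\Omega\), and \(\widehat\Sigma\) is closed and pluripolar \cite{Chirka}; see also \cite{JP}.
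\end{itemize}

\begin{lemma}\label{lem:stein}
Let \(\Sigma\subset\Pi\) be closed and locally pluripolar. If \(\Pi\setminus\Sigma\) is Stein, then \(\Pi\) is Stein.
\end{lemma}

\begin{proof}
Let \(\Delta\subset G(\C)\) be an embedded open polydisk whose Hartogs figure \(\Omega\) lies in \(\Pi\). The inclusion of \(\Omega\setminus\Sigma\) in the Stein manifold \(\Pi\setminus\Sigma\) extends to the envelope \(\Delta\setminus\widehat\Sigma\). The extension is again the inclusion, by the identity theorem. Hence \(\Delta\setminus\Pi\) is pluripolar.

If \(y\in\Delta\setminus\Pi\), then this set contains \(\Delta\cap G(\RR)^+y\). That is a real analytic, maximal totally real submanifold, so it is not pluripolar. Therefore \(\Delta\subset\Pi\).
\end{proof}

\begin{lemma}\label{lem:classical}
If \(\Pi\) is Stein, then \textup{(A1)} holds.
\end{lemma}

\begin{proof}
The closed submanifold \(\Pi_S\) is Stein. For \(\xi\in\fs_\C\) and \(g\in\Pi_S\), put
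\[
r_\xi(g)=\sup\{r:\exp(t\xi)g\in\Pi_S\text{ for }|t|<r\}.
\]
This is the Hartogs radius of the Stein open set \(\{(g,t)\in\Pi_S\times\C:\exp(t\xi)g\in\Pi_S\}\). Thus \(-\log r_\xi\) is plurisubharmonic, possibly identically \(-\infty\). It descends to \(\Pi_S/P_S\), where it is constant on every compact connected complex submanifold. The orbit \(KP_S/P_S\) is such a submanifold.

Consider the open subset \(\mathcal O=\{g\in\Pi_S:gK\subset\Pi_S\}\), which contains \(1\). For \(g\in\mathcal O\), the function \(r_\xi\) is constant on \(gK\). Hence \(r_\xi(g)>1\) implies \(\exp(\xi)g\in\mathcal O\). Suppose \(g_n\in\mathcal O\) tends to \(g\in\Pi_S\). Write \(g=\exp(\xi_n)g_n\) with \(\xi_n\to0\). Then \(r_{\xi_n}(g_n)>1\) for large \(n\), so \(g\in\mathcal O\). Since \(\Pi_S\) is connected, \(\mathcal O=\Pi_S\).

The stabilizer of \(\Pi_S\) under right translation therefore contains \(P_S\) and \(K\). It is parabolic, and its Lie algebra \(\fq'\) contains \(\fq\). We compare the two on each simple factor of \(\fs_\RR\). On a compact factor both are everything.

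On a noncompact factor \(\fk\oplus\fp\), the algebra \(\fq'\) is proper. Otherwise the corresponding factor of \(\Pi_S/P_S\) would be compact, although its isotropy group is compact. So \(\fq'\cap\fp_\C\) is a proper \(K\)-submodule of \(\fp_\C\), and it contains the half dimensional subspace \(\fq\cap\fp_\C\). The module \(\fp_\C\) is either irreducible or the sum of two irreducible modules of equal dimension. It follows that \(\fq'=\fq\).
\end{proof}

\begin{proposition}\label{prop:classical}
Let \(T\) be an algebraic Zariski open subset of \(X\), or of \(Y\) with \(\Gamma\) torsion free. Then \textup{(A1)} holds and \(\Gamma\) is arithmetic.
\end{proposition}

\begin{proof}
Choose a nonempty affine open subset of \(T\). Its preimage in \(\Pi\) is a covering of it, or a principal \(P\)-bundle over such a covering. In both cases the preimage is Stein \cite{MM}. Its complement in \(\Pi\) is closed and locally pluripolar. The two lemmas give (A1).

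Finite unramified covers of \(T\) are algebraic. We may thus assume that \(\Gamma\) lies in a neat arithmetic group, with image \(\Gamma_S\) in \(S\). By \eqref{eq:herm} there is a holomorphic submersion from \(T\) to the quasi-projective variety \(M=\Gamma_S\backslash\mathbb D\). Every holomorphic map from an algebraic variety to \(M\) is algebraic \cite{Borel}. Our map is dominant, so the image of \(\pi_1(T)\) has finite index in \(\pi_1(M)=\Gamma_S\). This image lies in the image of \(\Gamma\). Since \(\Gamma\cap U\) is a lattice, \(\Gamma\) is arithmetic.
\end{proof}

\section{Hodge theory of the fibers}\label{sec:fibers}

The algebraic structure on \(T\) puts mixed Hodge structures on the fibers of \(T\to M\). We use them to construct a period datum of Shimura type.

\subsection{The fibration}\label{sec:setup}

Keep the hypothesis of Proposition~\ref{prop:classical}. After passing to a finite cover, we may assume that \(\Gamma=\Gamma_U\rtimes\Gamma_S\) is neat and arithmetic. The group \(\Gamma_S\) is Zariski dense in \(S\) by Borel's density theorem.

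There is a dense open subvariety \(M^\circ\subset M\) over which the algebraic map \(T\to M\) has a relative normal crossing compactification and is topologically locally trivial. The cohomology groups of the fibers form admissible graded-polarizable variations on \(M^\circ\). By the theorem of the fixed part, the monodromy invariants of such a variation form a subvariation \cite{SZ,Saito}. We shall often use the following consequence of polarizability.
\begin{equation}\label{eq:tate}
\text{A subvariation of a single type \((p,p)\) has finite monodromy.}
\end{equation}
The map \(\pi_1(M^\circ)\to\Gamma_S\) is surjective. So if that monodromy comes from a representation of the connected group \(S\), the representation is trivial.

Conjugating \(F\) by \(S(\RR)^+\), we arrange that \(1\in\Pi\) maps to a point \(m\in M^\circ\). The fiber \(E\) of \(X\), or of \(Y\), over \(m\) is
\[
E=\Gamma_U\backslash U(\C)Q\qquad\text{or}\qquad E=\Gamma_U\backslash U(\C)Q/P .
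\]
Put \(B=Q\) in the first case and \(B=Q/P_S\) in the second. By \eqref{eq:split} and the contractibility of \(P\cap U\), the space \(E\) is homotopy equivalent to \((\Gamma_U\backslash U(\C))\times B\). Therefore
\begin{equation}\label{eq:H1}
\pi_1(E)=\Gamma_U\times\pi_1(B),\qquad H_1(E,\Q)=\fu^{\ab}\oplus\fa,
\end{equation}
where \(\fa=H_1(B,\Q)\). In the case of \(Y\), the space \(B\) is simply connected and \(\fa=0\).

Over \(M\), the first factor forms a flat bundle, and the second forms a bundle with connected structure group \(Q\). Monodromy thus acts on \(\fu^{\ab}\) through the adjoint action of \(\Gamma_S\), and trivially on \(\fa\). Finally, \(H^*(\pi_1E,\Q)\to H^*(E,\Q)\) is injective. For \(B=Q\) this uses Hopf's theorem on the cohomology of a connected Lie group.

\subsection{Two lemmas on Hodge types}

The Malcev Lie algebra \(\fn\) of the fundamental group of a smooth variety \(E\) has a mixed Hodge structure. The bracket, the map to \(H_1(E)\), and the map \(H^*(\fn)\to H^*(E)\) are morphisms \cite{Morgan}, \cite[Section~11]{CH}.

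\begin{lemma}\label{lem:types}
Let \(E\) be a smooth connected variety with nilpotent fundamental group. If \(H^*(\pi_1E,\Q)\to H^*(E,\Q)\) is injective, then \(\fn\) has only the types \((-1,0)\), \((0,-1)\), \((-1,-1)\).
\end{lemma}

\begin{proof}
The Deligne splitting gives a bigrading of the Chevalley-Eilenberg complex \(\bigwedge\fn_\C^*\), which computes \(H^*(\pi_1E,\C)\) by Nomizu's theorem. Choose a basis \(e_i\) of \(\fn_\C^*\) with bidegrees \((p_i,q_i)\). Since \(\fn\) is generated by lifts of \(H_1(E)\), the numbers \(p_i,q_i\) are nonnegative and not both zero.

Let \(e\) be the product of all \(e_i\) with \(p_i\ge1\). Write \(k\) for its degree and \((p,q)\) for its bidegree. A monomial with first degree \(p\) contains every factor of \(e\), and any further factor increases the second degree. So \(e\) spans the part of bidegree \((p,q)\) of the whole complex. It therefore defines a nonzero cohomology class.

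The image of this class is a nonzero element of \(F^pH^k(E)\). Hence \(p\le k\), which forces \(p_i\le1\) for all \(i\). Hodge symmetry gives \(q_i\le1\).
\end{proof}

\begin{lemma}\label{lem:equiv}
Consider a polarizable variation of Hodge structure on \(M^\circ\) whose monodromy comes from a rational representation \(V\) of \(S\). At \(m\), the action \(\fs\otimes V\to V\) is a morphism for the Hermitian Hodge structure on \(\fs\). The polarization is \(S\)-invariant.
\end{lemma}

\begin{proof}
An irreducible \(S_\C\)-module \(R\) defines an irreducible local system on \(M^\circ\). This local system carries a polarized complex variation whose Hodge summands at \(m\) are the eigenspaces of \(\mu\) \cite{Zucker}. By \cite[Proposition~1.13]{De87}, such a variation is unique up to renumbering, and the isotypic decomposition \(V_\C=\bigoplus R\otimes W_R\) is a decomposition of variations, with constant complex Hodge structures \(W_R\).

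The operator acting by \(p\) on \(V^{p,q}\) is therefore \(\mu+c\), where \(c\) commutes with \(\fs\). This proves the first assertion. The second follows from the density of \(\Gamma_S\).
\end{proof}

\subsection{The quotient with frames}\label{sec:X}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (a). Proposition~\ref{prop:classical} gives (A1) and arithmeticity. The next two paragraphs apply equally when \(T=Y\).

Lemma~\ref{lem:types} applies to \(E\), with \(\fn=\fu\oplus\fa\). It shows that \([\fu,\fu]\) is central in \(\fu\) and has type \((-1,-1)\). The bracket is thus a morphism
\[
\beta:\textstyle\bigwedge^2H_1(E)\longrightarrow[\fu,\fu].
\]
Its dual identifies \([\fu,\fu]^*\) with the kernel of the cup product \(\bigwedge^2H^1(E)\to H^2(E)\). This kernel is a subvariation of type \((1,1)\). By \eqref{eq:tate}, \(S\) acts trivially on \([\fu,\fu]\). This proves (A2).

Let \(V_0\) be the subvariation of \(S\)-invariants of \(H_1(E)\). It contains \(\fa\), and it contains \(W_{-2}H_1(E)\) by \eqref{eq:tate}. The elements of \(V_0\) that pair to zero with \(H_1(E)\) under \(\beta\) form a subvariation \(\fr\). It still contains \(\fa\), and it contains \(W_{-2}H_1(E)\) for weight reasons.

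The center \(\fz\) consists of the \(S\)-invariant central elements of \(\fu\). So \(\fz/[\fu,\fu]=\fr/\fa\), and
\[
\fu/\fz=H_1(E)/\fr .
\]
The right side is the fiber of a polarizable variation of type \(\{(-1,0),(0,-1)\}\), and \(\beta\) factors through it. Lemma~\ref{lem:equiv} now gives (A3). Hence (a) implies (b).

Assume (b). Choose an \(S\)-stable complement of \(\fz\) in \(\fu\), and give \(\fg=\fs\oplus V\oplus\fz\) the direct sum of the Hodge structures in (A3). This is a period datum of Shimura type. Its domain is \(\Pi\) by \eqref{eq:herm}. Hence (b) implies (c).

Proposition~\ref{prop:existence} shows that (c) implies (a) and that \(\A\) is algebraic. The form \(\A\) identifies the tangent bundle with the trivial bundle with fiber \(\fg_\C\), so each \(\R_\xi\) is regular. These fields are induced by left invariant fields on \(G(\C)\), so \([\R_\xi,\R_\eta]=\R_{[\xi,\eta]}\).
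\end{proof}

\subsection{The quotient without frames}

\begin{proof}[Proof of Theorem~\ref{thm:Y}]
Suppose first that \((W',F')\) exists, with frame group \(P'\supset P\) and domain \(\Pi'\). The compact group \(S(\RR)^+\cap P'_S\) has an open orbit in the connected manifold \(P'_S/P_S\), so it acts transitively. Hence \(\Pi'=\Pi\). If \(\Gamma\) is arithmetic, Proposition~\ref{prop:existence} shows that \(Y=X/P\) is quasi-projective.

Conversely, let \(Y\) be algebraic. Then \(\Gamma\) is arithmetic, and we use Sections~\ref{sec:setup}--\ref{sec:X} with \(\fa=0\). The Malcev algebra of \(E\) is \(\fu\). Denote its Hodge filtration by \(F_E\), to distinguish it from \(F\). We first compare the two filtrations.

The second Albanese map \cite{HZ} is a holomorphic map \(E\to\Gamma_U\backslash U(\C)/\exp F_E^0\) inducing the identity on fundamental groups. It lifts to a \(\Gamma_U\)-equivariant holomorphic map
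\[
\psi:U(\C)Q/P\longrightarrow\mathbb A:=U(\C)/\exp F_E^0 .
\]
By Lemma~\ref{lem:types}, \(I^{-1,0}\oplus I^{-1,-1}\) is an abelian ideal of \(\fu_\C\) complementary to \(F_E^0\). So \(\mathbb A\) is an affine space on which \(U(\C)\) acts by affine maps. We may therefore average over the invariant probability measure of a compact nilmanifold:
\[
\overline\psi(y)=\int_{\Gamma_U\backslash U(\RR)}u^{-1}\psi(uy)\,\dd u .
\]
The map \(\overline\psi\) is holomorphic and \(U(\RR)\)-equivariant. By analytic continuation it is \(U(\C)\)-equivariant.

On the compact connected manifold \(Q/P_S\), the map \(\overline\psi\) is constant. Its value is fixed by \(q(P\cap U)q^{-1}\) for every \(q\in Q\). Consequently, for some \(u_0\in U(\C)\),
\begin{equation}\label{eq:h}
\fh:=\sum_{q\in Q}\Ad(q)F^0\fu\ \subset\ \Ad(u_0)F^0_E .
\end{equation}
Replace \(F_E\) by \(\Ad(u_0)F_E\). It is still a mixed Hodge structure compatible with the bracket, and the induced structure on \(\fu^{\ab}=H_1(E)\) is unchanged.

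Write \(\fu=V_1\oplus\fu^S\) as an \(S\)-module. Since \([\fu,\fu]\subset\fu^S\), we have \(\fu^{\ab}=V_1\oplus V_0\). The theorem of the fixed part for the dual variation shows that \(V_1\subset\fu^{\ab}\) is a subvariation. It is pure of weight \(-1\), because \(W_{-2}\subset V_0\). The preimage \(\fu^S\) of \(V_0\) is a mixed Hodge substructure for \(F_E\).

Give \(\fg=\fs\oplus V_1\oplus\fu^S\) the direct sum structure \((W',F')\), with the Hermitian structure on \(\fs\). Equivariance gives \([V_1,\fu^S]=0\). The other brackets are morphisms by Lemma~\ref{lem:equiv} and the properties of \(F_E\). So \((W',F')\) is a period datum of Shimura type.

The module \(V_{1,\C}\) has no nonzero \(K\)-invariant vector. Indeed, each Hodge component of such a vector is killed by \(\fk_\C\) and by one of \(\fp^+\), \(\overline{\fp^+}\). It is then killed by a parabolic subalgebra, hence by \(\fs\). The \(K\)-stable space \(\fh\) is therefore the sum of its intersections with \(V_{1,\C}\) and \(\fu^S_\C\). Both lie in \(F'^0\) by \eqref{eq:h}. Finally, \eqref{eq:split} gives \(F^0\fg\subset\fh\oplus\fq\subset F'^0\fg\).
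\end{proof}

\section{Deleted divisors}\label{sec:deleted}

Deleting an analytic subset can kill the cohomology class used in Lemma~\ref{lem:types}. For perfect groups we replace that lemma by an argument with finite covers.

Let \(G\) be perfect, so that \(V=\fu^{\ab}\) has no nonzero \(S\)-invariants. Let \(T\subset X\) be algebraic and Zariski open. We use the notation of Section~\ref{sec:setup} and put \(E^\circ=E\cap T\). This is a smooth connected variety, and \(\pi_1(E^\circ)\to\pi_1(E)\) is surjective. By Artin's theorem on good neighborhoods, we may take \(M^\circ\) aspherical.

\subsection{An abelian quotient of the fiber}

\begin{lemma}\label{lem:quotient}
The quotient \(V\) of \(H_1(E^\circ,\Q)\) is a quotient variation, of type \(\{(-1,0),(0,-1)\}\).
\end{lemma}

\begin{proof}
Let \(\widetilde X\) and \(\widetilde T\) be the pullbacks of \(X\) and \(T\) to the contractible universal cover of \(M^\circ\). They are homotopy equivalent to \(E\) and \(E^\circ\). In the exact sequence of rational homology
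\[
H_2(\widetilde X)\to H_2(\widetilde X,\widetilde T)\to H_1(\widetilde T)\to H_1(\widetilde X)\to0,
\]
the second term is therefore finite dimensional. It has a basis indexed by the irreducible hypersurfaces in \(\widetilde X\setminus\widetilde T\), and \(\pi_1(M^\circ)\) permutes this basis. So the kernel of \(H_1(E^\circ)\to H_1(E)\) has finite monodromy.

By \eqref{eq:H1}, the kernel of \(H_1(E^\circ)\to V\) becomes unipotent on a finite cover of \(M^\circ\). On that cover \(V\) still has no invariants. Repeated use of the theorem of the fixed part shows that this kernel is a subvariation. Finally \(W_{-2}V=0\) by \eqref{eq:tate}.
\end{proof}

The Albanese map now gives a morphism \(\alpha:E^\circ\to J\) to an abelian variety with \(H_1(J,\Q)=V\), inducing the natural map on homology. To study it we use three results.
\begin{itemize}
\item A meromorphic map of maximal rank to a compact variety of general type extends meromorphically across any closed analytic subset \cite{KO}.
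\item A subvariety of an abelian variety is of general type modulo its connected stabilizer \cite[Theorem~10.9]{Ueno}.
\item A normal finite cover of an abelian variety either is of general type or has a finite \'etale cover with a positive dimensional abelian variety as a factor \cite[Theorem~13]{Kaw}. In the second case, translation by the image of that factor preserves the branch divisor.
\end{itemize}

\begin{lemma}\label{lem:commutator}
The morphism \(\alpha\) is dominant. After replacing \(J\) by an isogenous variety, its general fiber \(\Phi\) is connected, and the image of \(\pi_1(\Phi)\) in \(\Gamma_U\) has finite index in \(\Gamma_U\cap[U,U]\).
\end{lemma}

\begin{proof}
Let \(E'\) be a connected finite unramified cover of \(E\). The preimage \(E'^\circ\) of \(E^\circ\) is algebraic. We claim:
\begin{equation}\label{eq:special}
E'^\circ\text{ dominates no positive dimensional variety of general type.}
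\end{equation}
A product of one parameter subgroups of \(U(\C)Q\) gives a holomorphic map \(\C^n\to E'\) of maximal rank. Its composite with a dominant rational map would extend meromorphically to \(\C^n\), and then to \(\mathbb P^n\), by \cite{KO}. The target would be unirational. This proves \eqref{eq:special}. By Ueno's theorem the closure of \(\alpha(E^\circ)\) is a translate of an abelian subvariety. Since \(\alpha\) is surjective on \(H_1\), it is dominant.

Let \(J'\) be the normalization of \(J\) in the function field of \(E'^\circ\). We show that \(J'\to J\) is \'etale. For this purpose, replace \(J\) by the largest \'etale cover through which the map factors. Then the pullback of \(J'\) along any isogeny is irreducible.

Suppose that \(J'\to J\) is ramified. By purity it has a nonzero branch divisor. Let \(J_1\) be the connected stabilizer of this divisor, and choose an isogeny \(J_1\times J_2\to J\). The divisor pulls back to \(J_1\times\Theta\), where \(\Theta\subset J_2\) is nonzero and has finite stabilizer. After composing with multiplication by a suitable integer on \(J_1\), the group \(\pi_1(J_1)\) acts trivially on the sheets of the cover. The pullback of \(J'\) is then \(J_1\times J_2'\), with \(J'_2\to J_2\) branched along \(\Theta\).

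By Kawamata's theorem, \(J_2'\) is of general type. The map \(\pi_1(E'^\circ)\to\pi_1(J)\) factors through \(\pi_1(E')\). Hence the pullback of \(E'^\circ\) along our isogeny comes from a finite unramified cover of \(E\). It dominates \(J'_2\), contrary to \eqref{eq:special}. So \(J'\to J\) is \'etale.

Taking \(E'=E\), we may replace \(J\) by \(J'\) and assume that \(\Phi\) is connected. Over a dense open subvariety \(J^\circ\), the map \(\alpha\) is a topological fibration. The group \(\pi_1(\alpha^{-1}J^\circ)\) surjects onto \(\pi=\pi_1(E)\), so the image \(\pi_\Phi\) of \(\pi_1(\Phi)\) is normal in \(\pi\).

Let \(\pi'\supset\pi_\Phi\) be a normal subgroup of finite index, and let \(E'\) be the corresponding cover. Over \(J^\circ\), the cover \(E'^\circ\) is pulled back from the base. Thus \(J'\to J\) is Galois with group \(\pi/\pi'\). It is \'etale, so this group is abelian. Since the finitely generated nilpotent group \(\pi/\pi_\Phi\) is residually finite, \(\pi_\Phi\) contains \([\Gamma_U,\Gamma_U]\). On the other hand, \(\pi_\Phi\) maps trivially to \(V\).
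\end{proof}

\subsection{Perfect groups}

\begin{proof}[Proof of Theorem~\ref{thm:deleted}\textup{(1)}]
Proposition~\ref{prop:classical} gives (A1) and arithmeticity. Write \(\fu_1=\fu\), \(\fu_{j+1}=[\fu,\fu_j]\). Let \(\overline E\) be the normal crossing compactification of \(E^\circ\). The map \(\alpha\) extends to a surjective morphism \(\overline E\to J\).

The dual of the bracket embeds \((\fu_2/\fu_3)^*\) in \(\bigwedge^2V^*=H^2(J,\Q)\). These classes vanish on \(E\), hence on \(E^\circ\). On \(\overline E\) they are thus combinations of classes of boundary divisors. Since \(H^2(J)\to H^2(\overline E)\) is injective, they have type \((1,1)\). The same holds at every point of \(M^\circ\). By \eqref{eq:tate}, \(S\) acts trivially on \(\fu_2/\fu_3\). The module \(\fu_3/\fu_4\) is a quotient of \(V\otimes(\fu_2/\fu_3)\), so
\begin{equation}\label{eq:noinv}
(\fu_3/\fu_4)^S=0.
\end{equation}

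The algebra \(\fu_2/\fu_4\) is abelian. Lemma~\ref{lem:commutator} gives a surjection
\[
H_1(\Phi,\Q)\longrightarrow\fu_2/\fu_4 .
\]
It is equivariant for \(\pi_1(\alpha^{-1}J^\circ)\), which acts on the target through its surjection onto \(\Gamma_U\). Let \(\overline\Phi\) be the fiber of \(\overline E\to J\), and let \(\fb\) be the image of \(W_{-2}H_1(\Phi)\). The space \(\fb\) is spanned by the classes of small loops around the components of \(\overline\Phi\setminus\Phi\).

Monodromy over \(J^\circ\) permutes these finitely many classes. Since \(\Gamma_U\) acts unipotently, it fixes them. They are also loops around boundary divisors of \(E^\circ\). Such loops form finitely many conjugacy classes in \(\Gamma_U\), and monodromy over \(M^\circ\) permutes these conjugacy classes. Hence each of our generators of \(\fb\) has a finite \(\Gamma_S\)-orbit. It follows that \(S\) acts trivially on \(\fb\).

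The quotient \((\fu_2/\fu_4)/\fb\) is a quotient of the local system \(H_1(\overline\Phi,\Q)\), which is semisimple by Deligne's theorem. Its monodromy is also unipotent, so it is trivial. Thus \(\fu_3/\fu_4\subset\fb\). By \eqref{eq:noinv}, \(\fu_3=\fu_4\), and therefore \(\fu_3=0\).

We conclude that \(\fu_2\subset\fz\). Equality holds because \(V^S=0\). We showed above that the bracket \(\bigwedge^2V\to\fz\) is a morphism when \(\fz\) has type \((-1,-1)\). Lemmas~\ref{lem:quotient} and~\ref{lem:equiv} give the rest of (A3).
\end{proof}

\subsection{A group that is not perfect}

The following example proves Theorem~\ref{thm:deleted}(2).

\begin{example}
Let \(G=U\), where \(\fu\) has basis \(a,b,c,d,e\) and nonzero brackets
\[
[a,b]=c,\qquad [a,c]=[b,d]=e.
\]
Give \(a,b\) type \((-1,-1)\), give \(c,d\) type \((-2,-2)\), and give \(e\) type \((-3,-3)\). This is a period datum with \(\Pi=U(\C)\). Let \(\Gamma\) be arithmetic. Since \(c\) is not central, (A2) fails and \(X\) is not algebraic.

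Let \(N\) be the abelian normal subgroup with Lie algebra \(\langle c,d,e\rangle\). Put \(\Gamma_N=\Gamma\cap N\), and let \(\Lambda\) be the image of \(\Gamma\) in \((U/N)(\C)=\C^2\). Left multiplication by \(N(\C)\) makes \(X\to\C^2/\Lambda\) a torsor under the flat bundle of groups
\[
X_0=\Lambda\backslash\bigl(\C^2\times N(\C)/\Gamma_N\bigr).
\]
Its total space is \((\Gamma_N\rtimes\Lambda)\backslash U_0(\C)\), where \(U_0=N\rtimes(U/N)\).

The Lie algebra of \(U_0\) has only the brackets \([a,c]=[b,d]=e\). The rational complex structure \(a\mapsto b\mapsto-a\), \(c\mapsto d\mapsto-c\) preserves them and is polarizable. It defines a period datum of Shimura type on \(U_0\). So \(X_0\) is quasi-projective. The projection to the elliptic curve \(C=\Lambda\backslash\C^2/F^0\) is algebraic, by the functoriality used in Proposition~\ref{prop:existence}.

Let \(\Omega\subset\C^2/\Lambda\) be the preimage of \(C\setminus\{0\}\). It is a principal \(\C\)-bundle over an open Riemann surface. Hence it is Stein and has the homotopy type of a graph. The sheaf of sections of \(X_0\) is the quotient of a holomorphic vector bundle by a local system with fiber \(\Gamma_N\). On \(\Omega\), the first has vanishing \(H^1\) and the second has vanishing \(H^2\). Every \(X_0\)-torsor on \(\Omega\) is therefore trivial.

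Thus the complement in \(X\) of the divisor over \(0\in C\) is biholomorphic to an open subvariety of \(X_0\).
\end{example}

\section{Hodge numbers and limiting periods}\label{sec:numbers}

We make (A1) and (A3) explicit for the classical groups and deduce the corollaries.

\begin{lemma}\label{lem:parity}
Let \(H\) be a polarized Hodge structure that is not definite, and let \(S\) be the identity component of its isometry group. Then \textup{(A1)} holds exactly when \(H\) has abelian parity or K3 parity. The eigenvalues of \(\mu\) on \(H_\C\) are \(\pm\frac12\) in the first case and \(1,0,-1\) in the second.
\end{lemma}

\begin{proof}
Write \(H_\C=H^{\mathrm{ev}}\oplus H^{\mathrm{odd}}\) according to the parity of \(p\). Condition (A1) says that \(S(\RR)^+/K\) is Hermitian and that \(P_S\) fixes the base point in one of its Borel embeddings.

In odd weight, the stabilizers of these base points are those of the Lagrangians \(H^{\mathrm{ev}}\) and \(H^{\mathrm{odd}}\). A \(P_S\)-stable subspace is a step of the Hodge filtration. This gives abelian parity.

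In even weight, one of the two summands must be a plane, and the stabilizers are those of its isotropic lines. A \(P_S\)-stable line must be the first nonzero step of the Hodge filtration. This gives K3 parity. The eigenvalues of \(\mu\) are those of the gradings attached to a Lagrangian and to an isotropic line.
\end{proof}

Under (A3), the Hodge grading of \(V_\C\) differs from \(\mu\) by an operator commuting with \(\fs\). Hence
\begin{equation}\label{eq:two}
\mu\text{ has at most two eigenvalues on each irreducible constituent of }V_\C .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:full}]
Here \(\fu=W_{-1}\operatorname{End}(H_\Q)\), and \(S\) is the product of the connected isometry groups of the graded pieces that are not definite. Let \(l\) be the number of nonzero graded pieces. For \(l=1\), apply Lemma~\ref{lem:parity}. Assume \(l\ge2\).

Suppose that \(X\) is algebraic. The algebra \(\fu\) has class \(l-1\), so (A2) gives \(l\le3\). If \(l=3\), then \([\fu,\fu]\) is the space of maps from the top piece to the bottom piece. It is a trivial \(S\)-module, so both pieces are definite.

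The module \(V\) is the sum of the spaces of maps between adjacent pieces. On the tensor product of two pieces that are not definite, \(\mu\) has at least three eigenvalues. The same holds on a piece of K3 parity. These modules are irreducible, so \eqref{eq:two} and Lemma~\ref{lem:parity} leave only case (2).

In case (2), conditions (A1) and (A2) hold, and \(V\) is a sum of copies of the piece of abelian parity. The middle step of its Hodge filtration defines a polarized structure of type \(\{(-1,0),(0,-1)\}\). Every component of the bracket is given by the polarization. So (A3) holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limits}]
All the groups in question are perfect, so Theorem~\ref{thm:deleted}(1) applies. In (1), Lemma~\ref{lem:parity} shows that abelian parity is necessary. It is sufficient by the last paragraph of the preceding proof. In (2), the free nilpotent algebra violates (A2). The module \(\Sym^nH\) violates \eqref{eq:two}, since \(\mu\) has \(n+1\) eigenvalues on it.
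\end{proof}

\end{document}
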